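\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{{\rm en}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Contact discontinuities with large entropy variation]
{The threshold of unique solvability for subsonic contact discontinuities
with large entropy variation in 2-D infinitely long nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the free boundary problem of Bae and Park, in which a steady Euler flow
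in a two-dimensional infinitely long nozzle is separated from a gas at rest by a
contact discontinuity. The entropy and the Bernoulli function at the entrance may
take any values for which the limiting flow is uniformly subsonic and away from
stagnation. They need only be measurable where the transversal entrance velocity
vanishes. Let $\sigma$ be a Lipschitz-type norm of that velocity, and let $\delta$
be the ratio of the least to the greatest squared Mach number of the limiting flow.
For $\sigma\le c_*\delta$, we prove that there is exactly one solution among all
flows with positive horizontal velocity. The order $\delta$ is optimal: with a
larger constant, there are data with no solution, and smooth data with two subsonic
solutions. We also find the sharp exponential rate of convergence at far field.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The velocity ${\bf u}=(u_1,u_2)$, density $\rho$ and pressure $p$ of a steady
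planar flow of an ideal polytropic gas satisfy \emph{the Euler system}
\begin{equation}\label{ES}
\operatorname{div}(\rho{\bf u})=0,\qquad
\operatorname{div}(\rho{\bf u}\otimes{\bf u})+\nabla p=0,\qquad
\operatorname{div}(\rho{\bf u}B)=0.
\end{equation}
For a fixed $\gamma>1$, the Bernoulli function, entropy, sound speed and Mach
number are
\[
B=\frac{|{\bf u}|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
S=\frac{p}{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad
M=\frac{|{\bf u}|}{c}.
\]
A \emph{contact discontinuity} is a curve across which the flow jumps, while the
pressure is continuous and the normal velocity vanishes on both sides.

Bae and Park \cite{BP} considered a stream that enters the upper half of a flat
nozzle and runs above a gas at rest. They took $B$ constant in the stream, and
prescribed $S=S_\en$ and $u_2=v_\en$ at the entrance. Assuming that $S_\en$ is
$C^{2,\alpha}$-close to a constant, and that $v_\en$ is small in $C^{1,\alpha}$ and
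vanishes near the corners, they constructed a subsonic solution. They also showed
that $u_2$ and $\nabla p$ tend to zero downstream. Their main theorem gives neither
uniqueness nor a rate.

Our aim is to determine how far this problem is well posed when the entrance data
are not nearly constant. There are several related results. The method of \cite{BP}
has been developed for axisymmetric flows in \cite{BP3,P}; see also \cite{BY}.
Finite curved nozzles are treated perturbatively in \cite{WZ}. For nozzles that are
infinite in both directions, with the flow prescribed at $x_1=-\infty$, stability of
a flat contact discontinuity was proved in \cite{B}. In \cite{CHWX}, large vorticity
was allowed under sign conditions. In \cite{CDY}, these conditions were removed for
piecewise $C^{1,\alpha}$ upstream data, with existence and uniqueness on a maximal
interval of wall amplitudes, and with downstream rates governed by the walls.
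The closest work is \cite{CYZ}, on an airfoil in a semi-infinite nozzle. There,
piecewise $C^{1,\alpha}$ profiles of $\rho$ and $u_1$ with large oscillation are
prescribed at the entrance, together with a small $u_2$. The smallness constant
depends on the profiles, uniqueness holds among small solutions, and the decay
obtained is algebraic. In \cite{CHWX,CDY,CYZ} the data fix the mass flux of every
stream tube. In the problem of \cite{BP} these fluxes are unknown.

In this paper, we solve the problem of \cite{BP} for the whole range of entropies and
Bernoulli functions compatible with a uniformly subsonic flow away from stagnation.
The solution is unique among all flows with $u_1>0$, with no assumption of
smallness, subsonicity or behavior at infinity. Our condition on $v_\en$ is linear
in the contrast $\delta$ of the squared Mach number, and this order is optimal
both for existence and for uniqueness. In particular, the natural conjecture
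that subsonic solutions are always unique is false, even for smooth data with
$v_\en$ arbitrarily small in $C^\infty$. This differs from the situation in
\cite{CDY}.

We straighten the streamlines, as in \cite{SC,B,CDY}, but label them by their height
at the entrance. The elliptic system for the pressure and the flow direction is
classical; see \cite{CYZ} for a form close to ours, and \cite{CHWX} for the use of
its maximum principles. We also use Stampacchia's truncations \cite{St}, the
Courant--Lebesgue oscillation argument, and energy decay of Saint-Venant type.
The main new points are a uniqueness estimate that is uniform in the contrast, and
a counterexample built from two thin slow layers.

Section \ref{sec-main} states the problem and the theorems. Section \ref{sec-ref}
transforms the problem to a fixed half-strip, and Section \ref{sec-sol} proves
existence and uniqueness. Section \ref{sec-far} treats the far field and regularity.
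The counterexamples are constructed in Section \ref{sec-opt}.

\section{Main Theorems}\label{sec-main}

Let $\cN=\{{\bf x}\in\mathbb R^2: x_1>0,\ |x_2|<1\}$. For a function $g$, put
$\cN_g^+=\cN\cap\{x_2>g(x_1)\}$ and $\Gamma_g=\{x_2=g(x_1)\}$. As in \cite{BP}, the
gas below $\Gamma_g$ is at rest, with constant density and pressure $p_0>0$.

Let $S_\en,B_\en$ be measurable functions on $(0,1)$ lying between two positive
constants, and let $v_\en\in L^\infty(0,1)$. On the streamline that enters at height
$a$, the density, speed and Mach number are given in terms of the pressure by
\begin{equation}\label{state}
\rho(a,p)=\Big(\frac{p}{S_\en(a)}\Big)^{1/\gamma},\quad
q^2(a,p)=2B_\en(a)-\frac{2\gamma p}{(\gamma-1)\rho},\quad
M^2(a,p)=\frac{\rho q^2}{\gamma p}.
\end{equation}
Their values at $p=p_0$ are denoted by $\rho_\infty(a)$, $q_\infty^2(a)$,
$M_\infty^2(a)$. These are explicit functions of the data.

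\begin{problem}\label{Prob}
Find $g\in C^1([0,\infty))$ with $g(0)=0$ and $|g|<1$, and $U=({\bf u},\rho,p)$ in
$\cN_g^+$, with the following properties.
\begin{itemize}
\item[(a)] On each bounded part of $\cN_g^+$, $U$ is bounded, $u_1,\rho,p$ have
positive lower bounds, and $p$ and $\theta:=\arctan(u_2/u_1)$ belong to $H^1$ and
are continuous up to the boundary.
\item[(b)] $U$ solves \eqref{ES} in the sense of distributions.
\item[(c)] $\theta=0$ on $x_2=1$, and $p=p_0$, $\tan\theta=g'$ on $\Gamma_g$.
\item[(d)] $(S,B)({\bf x})=(S_\en,B_\en)(a({\bf x}))$, where the label $a({\bf x})$
is defined by $\psi({\bf x})=\psi(0,a({\bf x}))$ and
$\nabla\psi=(-\rho u_2,\rho u_1)$.
\item[(e)] $u_2=v_\en$ at the entrance, that is,
$q(x_2,p)\sin\theta=v_\en(x_2)$ a.e. on $x_1=0$.
\end{itemize}
\end{problem}

The label is well defined. Indeed, $\psi$ increases in $x_2$. It is constant on
$\Gamma_g$ and on the wall, because its derivative along a vertical translate of
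either curve tends to zero with the shift. A solution of Problem \ref{Prob},
extended by the state at rest, is a weak solution in $\cN$ with the contact
discontinuity $\Gamma_g$. The class contains the classical solutions of
\cite[Problem 2]{BP} with $u_1>0$, and allows further contact discontinuities
inside the stream. Some condition on the direction of the flow is needed for
uniqueness, since ${\bf u}\mapsto-{\bf u}$ preserves \eqref{ES}.

Subsonicity is not part of Problem \ref{Prob}. We call a solution
\emph{nondegenerate} if
\[
\mathfrak m:=\essinf_{\cN_g^+}\ \min\{u_1/c,\ 1-M,\ 1+g\}>0 .
\]
Our assumption on $(S_\en,B_\en)$ is
\begin{equation}\label{range}
0<\essinf M_\infty^2\le\esssup M_\infty^2<1 .
\end{equation}
If $B_\en\equiv B_0$, it says that $S_\en$ takes values in a compact subset of
$\big((\frac{2}{\gamma+1})^\gamma S^*,S^*\big)$, where
$S^*=(\frac{\gamma-1}{\gamma}B_0)^\gamma p_0^{1-\gamma}$. Set
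\[
\bar M=\esssup M_\infty,\qquad d(a)=\frac{M_\infty^2(a)}{\bar M^2},\qquad
\delta=\essinf d,\qquad \vartheta=\frac{v_\en}{q_\infty}.
\]
We say that the data are \emph{admissible} if \eqref{range} holds, $\vartheta$ is
Lipschitz with $\vartheta(1)=0$, $M_\infty$ is locally Lipschitz on
$\{\vartheta\ne0\}$, and
\begin{equation}\label{sigma}
\sigma:=\|\vartheta'\|_{L^\infty(0,1)}
+\|\vartheta M_\infty'/M_\infty\|_{L^\infty(\{\vartheta\neq0\})}<\infty .
\end{equation}
No regularity of $(S_\en,B_\en)$ is required on $\{v_\en=0\}$, and $v_\en(0)$ may be
nonzero.

\begin{theorem}\label{Thm1}
Suppose that the data are admissible.
\begin{itemize}
\item[(a)] (Existence and uniqueness) For each $M_*\in(0,1)$, there are $c_*,C>0$
depending only on $(\gamma,M_*)$ such that, if $\bar M\le M_*$ and
\begin{equation}\label{small}
\sigma\le c_*\delta,
\end{equation}
then Problem \ref{Prob} has exactly one solution. It is nondegenerate, and
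\begin{equation}\label{main-est}
|p-p_0|\le Cp_0\bar M^2\sigma,\qquad |\theta|\le C\sigma,\qquad
|g|\le C\sigma/\delta .
\end{equation}

\item[(b)] (Large data) For arbitrary $\sigma$, either Problem \ref{Prob} has a
nondegenerate solution, or for every small $\eta>0$ there is $t\in(0,1)$ such that
the problem with $v_\en$ replaced by $tv_\en$ has a solution with $\mathfrak m=\eta$.

\item[(c)] (Asymptotic state) For any nondegenerate solution, put
$n_\infty(a)=(\rho u_1)(0,a)/(\rho_\infty q_\infty)(a)$ and
$g_\infty=1-\int_0^1n_\infty$. Define $\lambda>0$ by
\begin{equation}\label{lambda}
\lambda^2=\min_{\substack{0\neq\phi\in H^1(0,1)\\ \phi(0)=0}}
\frac{\int_0^1 n_\infty^{-1}M_\infty^{-2}\,\phi'^2\dd a}
{\int_0^1 n_\infty(M_\infty^{-2}-1)\,\phi^2\dd a}.
\end{equation}
Then $|p-p_0|+|\theta|+|g-g_\infty|\le C\sigma e^{-\lambda x_1}$. Here $C$ depends
only on $\gamma$, $p_0$ and upper bounds for $\sigma$, $1/\mathfrak m$,
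$S_\en^{\pm1}$, $B_\en^{\pm1}$.

\item[(d)] (Regularity) Let $S_\en,B_\en,v_\en\in C^{1,\alpha}([0,1])$ with
$0<\alpha<1$, and let $v_\en=0$ outside $(\epsilon,1-\epsilon)$ for some
$\epsilon>0$. Put $U_\infty=(q_\infty{\bf e}_1,\rho_\infty,p_0)$. Then every
nondegenerate solution satisfies, for $L\ge0$,
\[
\|g-g_\infty\|_{2,\alpha,(L,\infty)}
+\|U-U_\infty\circ a\|_{1,\alpha,\cN_g^+\cap\{x_1>L\}}
\le C\|v_\en\|_{1,\alpha}\,e^{-\lambda L},
\]
and $\|a\|_{2,\alpha,\cN_g^+}\le C$. Here $C$ depends in addition on $\alpha$,
$\epsilon$ and a bound for the $C^{1,\alpha}$ norms of the data.
\end{itemize}
\end{theorem}

The data of \cite{BP} have $\delta$ close to $1$ and $\sigma\le C\|v_\en\|_{C^1}$.
Hence, for fixed $\epsilon$, parts (a) and (d) contain the main theorem of that paper.
The next theorem shows that \eqref{range}, the rate $\lambda$ and the order $\delta$
in \eqref{small} cannot be improved.

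\begin{theorem}\label{Thm2}\
\begin{itemize}
\item[(a)] (Range) If Problem \ref{Prob} has a nondegenerate solution, then
\eqref{range} holds.
\item[(b)] (Rate) Let the data be admissible, with $v_\en\ge0$ and
$v_\en\not\equiv0$. There is $c_0>0$ such that, for small $t>0$, the solution for
$tv_\en$ and its exponent $\lambda$ satisfy
$\max_{x_2}|\theta(x_1,x_2)|\ge c_0te^{-\lambda x_1}$ for all $x_1\ge0$.
\end{itemize}
Next, fix $B_0>0$ and $M_0\in(0,1)$. There is a constant $C_*$ such that, for every
small $\delta>0$, each of the following occurs for some admissible data with contrast
$\delta$, $B_\en\equiv B_0$, $\bar M=M_0$, $v_\en\in C_c^\infty(0,1)$ and
$\sigma\le C_*\delta$.
\begin{itemize}
\item[(c)] (Nonexistence) $S_\en$ is piecewise constant, and Problem \ref{Prob} has no
solution.
\item[(d)] (Nonuniqueness) $S_\en\in C^\infty([0,1])$, and Problem \ref{Prob} has two
distinct nondegenerate classical solutions.
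\end{itemize}
In both examples, $\|v_\en\|_{C^k}=O(\delta)$ for every $k$.
\end{theorem}

We do not determine the best dependence of $c_*$ on $1-M_*$. If condition (e) of
Problem \ref{Prob} is replaced by $\sin\theta=\vartheta$, then Theorem
\ref{Thm1}(a)--(c) hold with $\sigma=\|\vartheta'\|_{L^\infty}$ for \emph{all}
measurable $(S_\en,B_\en)$ satisfying \eqref{range}. The proofs are the same, with
$V=\vartheta$ in \eqref{V} below.

\section{Reformulation of Problem \ref{Prob} via entrance labels}\label{sec-ref}

We use the coordinates $(x,a)=(x_1,a({\bf x}))\in\Sigma:=(0,\infty)\times(0,1)$, and
write ${\bf r}^\perp=\mathbb J{\bf r}=(r_2,-r_1)$. For a constant $D>0$, the unknowns
are
\[
P=(p-p_0)/D,\qquad w=\sin\theta .
\]
With $\rho,q,M$ given by \eqref{state}, put $j(a)=\rho q\sqrt{1-w^2}\,|_{x=0}$ and
\begin{equation}\label{A}
n=\frac{j(a)}{\rho q},\qquad
\bA=\frac{D}{\rho q^2}
\begin{pmatrix} n\big(1-M^2(1-w^2)\big)&-w\\ -w&1/n\end{pmatrix}.
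\end{equation}
The last matrix has determinant $(1-M^2)(1-w^2)$. Through $j$, the value $\bA(x,a)$
depends on $(P,w)(0,a)$ as well as on $(P,w)(x,a)$.

\begin{lemma}\label{L-equiv}
Solutions of Problem \ref{Prob} correspond one-to-one to pairs
$(P,w)\in C(\overline\Sigma)^2$ with the following properties. On bounded sets, $P,w$
belong to $H^1$ and $p,q^2,1-w^2$ have positive lower bounds;
\begin{equation}\label{sys}
\nabla^\perp w=\bA\nabla P\ \text{ in }\Sigma,\qquad
P|_{a=0}=0,\qquad w|_{a=1}=0,\qquad qw|_{x=0}=v_\en;
\end{equation}
and
\begin{equation}\label{g}
g(x)=1-\int_0^1\frac{n}{\sqrt{1-w^2}}\dd a>-1 .
\end{equation}
In the physical variables, the system in \eqref{sys} reads
\begin{equation}\label{sysE}
\nabla^\perp_{\bf x}\theta=\mathbb E\nabla_{\bf x}P,\qquad
\mathbb E=\frac{D}{\rho q^2}\Big(\mathbb I-\frac{{\bf u}\otimes{\bf u}}{c^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
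The change of variables is bi-Lipschitz on bounded sets. Its inverse $(x,Y(x,a))$
satisfies $Y_x=\tan\theta$ and $Y_a=j/(\rho u_1)$ with $j(a)=\partial_a\psi(0,a)$.
Since $Y(0,a)=a$ and $p,\theta$ are continuous, this is the function $j$ defined above.

A conservation law $\operatorname{div}{\bf F}=0$ becomes
$\partial_x(Y_aF_1)+\partial_a(F_2-Y_xF_1)=0$. The mass and energy equations then
hold identically. The relation $\partial_aY_x=\partial_xY_a$ and the vertical
momentum equation are
\begin{equation}\label{two}
\partial_a\frac{w}{\sqrt{1-w^2}}=\partial_x\frac{n}{\sqrt{1-w^2}},\qquad
j\,\partial_x(qw)+p_a=0 .
\end{equation}
The horizontal momentum equation is $j\partial_xu_1+Y_ap_x-Y_xp_a=0$. It follows from
\eqref{two} and the identity $qq_x=-p_x/\rho$, which is a consequence of
\eqref{state}. Since also $n_x=n(1-M^2)p_x/(\rho q^2)$, the equations \eqref{two}
are equivalent to
\[
\frac{w_a}{n}-ww_x=\frac{(1-w^2)(1-M^2)}{\rho q^2}\,p_x,\qquad
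-w_x=\frac{1}{\rho q^2}\Big(\frac{p_a}{n}-wp_x\Big).
\]
This is the system in \eqref{sys}. It is also \eqref{sysE}, because the unit
derivatives along and across a streamline are $\cos\theta\,\partial_x$ and
$n^{-1}\partial_a-w\partial_x$.

Conversely, given $(P,w)$, put $Y=1-\int_a^1n(1-w^2)^{-1/2}$. Then $Y(0,a)=a$, and
$Y_x=\tan\theta$ by \eqref{two}. The computation can now be reversed.
\end{proof}

Define
\[
\cH_1=\{\phi\in H^1(\Sigma):\phi|_{a=0}=0\},\qquad
\cH_2=\{\ell\in H^1(\Sigma):\ell|_{x=0}=0,\ \ell|_{a=1}=0\}.
\]
The Poincar\'e inequality holds in both spaces, and integration by parts gives
\begin{equation}\label{null}
\int_\Sigma\nabla^\perp\ell\cdot\nabla\phi=0\qquad(\phi\in\cH_1,\ \ell\in\cH_2).
\end{equation}
If $\ell$ has bounded support, it suffices that $\phi$ be $H^1$ on bounded sets.
In that case \eqref{null} also holds in the physical variables, since the integrand
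is a Jacobian. Conversely, an $L^2$ field orthogonal to $\nabla\cH_1$ is divergence
free and has no flux through $\{x=0\}\cup\{a=1\}$. So it equals $\nabla^\perp\ell$
for a unique $\ell\in\cH_2$.

\begin{lemma}\label{L-max}
Let $(P,w)$ be bounded, continuous, and $H^1$ on bounded sets. Suppose that the
first three relations in \eqref{sys} hold with some bounded, uniformly positive
definite matrix $\bA$. Then $P,w\in H^1(\Sigma)$, and $\max_a|P(x,a)|$ and
$\max_a|w(x,a)|$ are nonincreasing in $x$.
\end{lemma}

\begin{proof}
Let $\zeta(x)$ be piecewise linear, equal to $1$ on $[1,L]$ and to $0$ outside
$(0,L+1)$. Taking $(\ell,\phi)=(\zeta^2w,P)$ in \eqref{null} bounds
$\|\zeta\nabla P\|_{L^2}$ independently of $L$. Next fix $x'>0$, and take $\phi=P$,
$\ell=(\pm w-\max_a|w(x',a)|)_+{\bf 1}_{\{x>x'\}}$. It follows that $\nabla P$, and
hence $\nabla w$, vanishes a.e. on $\{\ell>0\}$. So $\ell=0$. For $P$, exchange the
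roles of the two functions and cut off $w$ near $x=0$.
\end{proof}

For a nondegenerate solution, $\mathfrak m\le M\le1-\mathfrak m$ and
$1-w^2\ge\mathfrak m^2$. By \eqref{state}, $p,\rho,q$ lie between positive constants.
Hence Lemma \ref{L-max} applies.

For admissible data, we always choose $D=\gamma p_0\bar M^2$. Put
\[
r(P)=(1+\gamma\bar M^2P)^{1/\gamma},\qquad H(P)=\int_0^P\frac{2\dd s}{r(s)}\le2P .
\]
Then \eqref{state} gives
\begin{equation}\label{explicit}
\begin{gathered}
\frac{\rho q^2}{D}=r\,(d-H),\qquad M^2=\bar M^2r^{1-\gamma}(d-H),\\
n=\frac{\big[r\sqrt{(d-H)(1-w^2)}\,\big]_{x=0}}{r\sqrt{d-H}} ,
\end{gathered}
\end{equation}
and the entrance condition becomes $w=V(a,P)$, where
\begin{equation}\label{V}
V(a,P)=\vartheta(a)\big(1-H(P)/d(a)\big)^{-1/2}.
\end{equation}
We take $V$ and its derivatives to be zero on $\{\vartheta=0\}$. The chain rule holds
for $V(a,P)$ and $V_P(a,P)$ when $P\in H^1$ is bounded and $r$, $d-H$ have positive
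lower bounds. To see this, replace $\vartheta$ by
$(|\vartheta|-s)_+\operatorname{sgn}\vartheta$ and let $s\downarrow0$, using
\eqref{sigma}.

Fix a smooth function $\chi(x)$, equal to $1$ near $0$ and to $0$ for $x\ge1$. In
terms of $\ell=w-\chi V(a,P)$, a nondegenerate solution satisfies
\begin{equation}\label{lin}
\nabla^\perp\ell=\bB\nabla P-{\bf f},\qquad (P,\ell)\in\cH_1\times\cH_2,
\end{equation}
with
\begin{equation}\label{Bf}
\bB=\bA-\chi V_P\mathbb J,\qquad {\bf f}=(\chi V_a,\,-\chi'V).
\end{equation}
Conversely, \eqref{lin}--\eqref{Bf} imply \eqref{sys}. Note that
$\xi\cdot\bB\xi=\xi\cdot\bA\xi$.

\section{Unique solvability of Problem \ref{Prob}}\label{sec-sol}

\subsection{The linear problem}
For $0\le h<h'$, write $P_{h,h'}=\min\{(P-h)_+,h'-h\}$. The first lemma is a form of
Stampacchia's iteration \cite{St}.

\begin{lemma}\label{L-St}
There is an absolute constant $C_0$ with the following property. Let $P$ be defined
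in $\Sigma$ or in $\cN$, be $H^1$ on bounded sets, and vanish on the lower side.
Put $A(h)=|\{P>h,\ x<1\}|$. If
\[
\|\nabla P_{h,h'}\|_{L^2}\le KA(h)^{1/2}\qquad\text{for }0\le h<h'\le h_*,
\]
and $C_0K<h_*$, then $P\le C_0K$.
\end{lemma}

\begin{proof}
We may assume $K>0$. The embedding $H^1\subset L^4$ on $\{x<1\}$ gives
$A(h')\le(CK)^4(h'-h)^{-4}A(h)^2$. Let $h_i=C_0K(1-2^{-i})$. If $C_0$ is large, then
$A(h_i)\le2\cdot16^{-i}$ by induction. Thus $A(C_0K)=0$, and the hypothesis with
$(h,h')=(C_0K,h_*)$ shows that $P_{h,h'}\equiv0$.
\end{proof}

\begin{lemma}\label{L-lin}
Let $\bB$ be any bounded measurable matrix with $\xi\cdot\bB\xi\ge\nu|\xi|^2$,
$\nu>0$. Let $|{\bf f}|\le F$, with ${\bf f}=0$ for $x>1$. Then \eqref{lin} has a
unique solution, and the following hold.
\begin{itemize}
\item[(a)] With $C$ depending only on $\nu$,
\[
\int_\Sigma\nabla P\cdot\bB\nabla P\le CF^2,\qquad |P|\le CF(1+x)^{-1/2}.
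\]
If $B_s\subset B_R$ are concentric discs centered in $\overline\Sigma$, $s<R\le1/4$,
and ${\bf f}=0$ in $B_R\cap\Sigma$, then
$\osc_{B_s\cap\Sigma}P\le CF(\log(R/s))^{-1/2}$.
\item[(b)] With $\beta>0$ and $C$ depending only on $\nu$ and $\|\bB\|_{L^\infty}$,
\[
\|(P,\ell)\|_{C^\beta(\overline\Sigma)}\le CF,\qquad |\ell|\le CF(1+x)^{-1/2}.
\]
\item[(c)] If $(\bB_k,{\bf f}_k)\to(\bB,{\bf f})$ boundedly and a.e., with the same
$\nu$, then the solutions converge uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{null} and its converse, \eqref{lin} is equivalent to
\begin{equation}\label{weak}
\int_\Sigma(\bB\nabla P-{\bf f})\cdot\nabla\phi=0\qquad(\phi\in\cH_1).
\end{equation}
The Lax--Milgram theorem gives unique solvability and the energy bound. Since
$\nabla P=\bB^{-1}(\nabla^\perp\ell+{\bf f})$ is orthogonal to $\nabla^\perp\cH_2$,
the function $\ell$ solves an equation of the same type in $\cH_2$. Reflect $P$ and
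$\ell$ oddly across the sides on which they vanish, and evenly across the other
sides. The extensions solve divergence form equations with the same bounds. The
interior De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}, which bounds a local
H\"older norm by the $L^2$ norm of the solution and $F$, gives the first part of (b).

Testing \eqref{weak} with $(\pm P)_{h,h'}$ and applying Lemma \ref{L-St}, we get
$|P|\le CF$. As in Lemma \ref{L-max}, $\max_a|P|$ is nonincreasing for $x\ge1$.
Therefore $(x-1)\max_aP^2(x,a)\le\int_\Sigma P_a^2$. The same argument applies to
$\ell$. For $s<s'<R$, the maximum principle for the extension of $P$ gives
$(\osc_{B_s}P)^2\le Cs'\int_{\partial B_{s'}}|\nabla P|^2$. Divide by $s'$ and
integrate to complete (a).

In (c), the solutions are bounded in $H^1$ and precompact in the uniform norm. Every
limit solves \eqref{lin}, so the whole sequence converges.
\end{proof}

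\subsection{An estimate for arbitrary solutions}
In this subsection and in \S\ref{ss-uniq}, constants depend only on $(\gamma,M_*)$.
Choose $c_1\in(0,\frac1{12}]$ so that
\begin{equation}\label{c1}
\tfrac12\le r\le2,\qquad |H(P)|\le3|P|,\qquad M^2\le\tfrac12(1+M_*^2)
\qquad\text{for }|P|\le2c_1 .
\end{equation}
If $|P|\le2c_1\delta$, then $|H|\le d/2$. Since $|\vartheta|\le\sigma$ and
$|\vartheta d'/d|\le2\sigma$, we have in this range
\begin{equation}\label{Vest}
|\partial_P^iV|+|\partial_a\partial_P^iV|\le C\sigma d^{-i}\qquad(i=0,1,2).
\end{equation}
If $|P|\le2c_1\delta$ and $|w|\le\frac12$ in $\Sigma$, then \eqref{explicit} gives
\begin{equation}\label{Aest}
C^{-1}\mathbb I\le d\,\bA\le C\,\mathbb I .
\end{equation}
Moreover, $d\,\bA$ is then a Lipschitz function, with constant $C$, of the values of
$(P/d,w)$ at $(x,a)$ and at $(0,a)$.

\begin{proposition}\label{P-apriori}
If \eqref{small} holds with $c_*$ small, then every solution of Problem \ref{Prob}
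satisfies \eqref{main-est} and
\begin{equation}\label{energy}
\int_\Sigma d^{-1}|\nabla P|^2+d|\nabla w|^2\le C\sigma^2 .
\end{equation}
Also, $\mathfrak m\ge C^{-1}\bar M\sqrt\delta$.
\end{proposition}

\begin{proof}
{\bf 1.} We work in the physical variables and extend $P$ by zero below $\Gamma_g$.
On $\{|P|\le2c_1\}\cap\cN_g^+$, we have $\mathbb E\ge C^{-1}\mathbb I$ by
\eqref{explicit} and \eqref{c1}, whatever the flow does elsewhere.

Let $\omega$ be a smooth function supported in $(-2c_1\delta,2c_1\delta)$ and equal to
$1$ on $[-c_1\delta,c_1\delta]$. Put $\zeta=\min\{1,(2-x_1/L)_+\}$, so that
$\|\nabla\zeta\|_{L^2(\cN)}\to0$ as $L\to\infty$. Put
$\Theta({\bf x},P)=\chi(x_1)\arcsin V(|x_2|,P)$. The function
\[
\ell=\zeta^2\omega(P)\big(\theta-\Theta({\bf x},P)\big)
\]
vanishes at the entrance and on the wall. Use it in \eqref{null} with
$\phi=P_{h,h'}$, where $0\le h<h'\le c_1\delta$. On $\{h<P<h'\}$, we have
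$\omega(P)=1$ and $\nabla\phi=\nabla P$. The term containing $\Theta_P$ drops out,
because $\nabla^\perp P\cdot\nabla P=0$. By \eqref{sysE},
\[
\int\zeta^2\nabla\phi\cdot\mathbb E\nabla\phi
=\int\zeta^2(\Theta_{\bf x})^\perp\cdot\nabla\phi
-2\int\zeta(\theta-\Theta)\nabla^\perp\zeta\cdot\nabla\phi .
\]
Here $|\Theta_{\bf x}|\le C\sigma{\bf 1}_{\{x_1<1\}}$ and $|\theta-\Theta|\le\pi$.
Applying the Cauchy--Schwarz inequality and letting $L\to\infty$, we get
$\|\nabla P_{h,h'}\|_{L^2}\le C\sigma A(h)^{1/2}$. The same holds for $-P$. For $c_*$
small, Lemma \ref{L-St} applies with $h_*=c_1\delta$, and yields
\[
\|P\|_{L^\infty}+\|\nabla P\|_{L^2(\cN)}\le C\sigma .
\]

{\bf 2.} Now $K:=\max_{x_1=0}|\theta|\le C\sigma$. Use \eqref{null} with
$\ell=\zeta^2(\pm\theta-K)_+$ and $\phi=P$, and let $L\to\infty$. Then $\nabla P$, and
hence $\nabla\theta$, vanishes a.e. on $\{|\theta|>K\}$. So $|\theta|\le K$.

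{\bf 3.} By \eqref{explicit}, $|n-1|\le C\sigma/\delta$. With \eqref{g}, this
completes \eqref{main-est}, and the lower bound for $\mathfrak m$ follows. Hence
\eqref{lin} holds. Lemma \ref{L-lin}(a), \eqref{Vest} and \eqref{Aest} give
\eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}(b) and of existence in (a)}
Let $X$ be the space of bounded continuous pairs $Z=(P,\ell)$ on $\overline\Sigma$.
For $(t,Z)\in[0,1]\times X$, replace $V$ by $tV$ and put $w=\ell+t\chi V(a,P)$.
On the open set where $p,q^2,1-w^2$ have positive lower bounds, \eqref{g} and the
formula $u_1/c=M\sqrt{1-w^2}$ define $\mathfrak m$ as a continuous function of
$(t,Z)$. Fix $0<\eta<\mathfrak m(0,0)$. The set $\{\mathfrak m\ge\eta\}$ is closed and
bounded. On it, the coefficients \eqref{Bf} are uniformly bounded, and $\bB$ is
uniformly elliptic.

Let $\mathcal T(t,Z)$ be the solution of \eqref{lin} with these coefficients. By
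Lemma \ref{L-lin}, $\mathcal T$ is continuous and compact, and $\mathcal T(0,\cdot)=0$.
Thus the Leray--Schauder degree of $I-\mathcal T(0,\cdot)$ on
$\{\mathfrak m(0,\cdot)>\eta\}$ is $1$. By homotopy invariance, there is a fixed point
with $t=1$ and $\mathfrak m>\eta$, or one with $t\in(0,1]$ and $\mathfrak m=\eta$.
Fixed points are solutions by Lemma \ref{L-equiv}. This proves (b).

Under \eqref{small}, Proposition \ref{P-apriori} applies for all $t\in[0,1]$, and
excludes the second case when $\eta$ is small. This proves existence in (a). \qed

\subsection{Proof of uniqueness in Theorem \ref{Thm1}(a)}\label{ss-uniq}
Put $\kappa=\sigma/\delta\le c_*$ and
\[
e(\tilde P,\tilde w)=d^{-1}|\nabla\tilde P|^2+d|\nabla\tilde w|^2,\qquad
N(\tilde P,\tilde w)=\int_\Sigma e(\tilde P,\tilde w).
\]
If $\nabla^\perp\tilde w=\bA\nabla\tilde P+{\bf R}$ with $\bA$ as in \eqref{Aest}, then
Young's inequality gives
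\begin{equation}\label{pointwise}
C^{-1}e(\tilde P,\tilde w)\le\nabla^\perp\tilde w\cdot\nabla\tilde P+Cd|{\bf R}|^2 .
\end{equation}
In Steps 1 and 2, $(P,w)$ is any solution. Proposition \ref{P-apriori} applies to it.

{\bf 1.} Let $\phi\in H^1\cap L^\infty$, and test \eqref{weak} with $P\phi^2$. Since
$|P|+|{\bf f}|\le C\sigma$ and $|\bB|\le C/d$, we obtain
\[
\int_\Sigma d^{-1}|\nabla P|^2\phi^2\le C\sigma^2\int_\Sigma d^{-1}|\nabla\phi|^2+\phi^2 .
\]
Use the Poincar\'e inequality and $d^{-1}\le d/\delta^2$. For
$\tilde P,\tilde w\in H^1\cap L^\infty$ with $\tilde P|_{a=0}=\tilde w|_{a=1}=0$, we get
\begin{equation}\label{Cacc}
\int_\Sigma\frac{|\nabla P|^2}{d}\Big(\frac{\tilde P^2}{\delta^2}+\tilde w^2\Big)
\le C\kappa^2N(\tilde P,\tilde w).
\end{equation}

{\bf 2.} {\bf Claim:} For a.e. $a$,
\begin{equation}\label{line}
\int_0^\infty x\,\frac{|\nabla P(x,a)|^2}{d(a)^2}\dd x\le C\kappa^2 .
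\end{equation}

\begin{proof}[Proof of Claim]
For $h>0$, let $(\tilde P,\tilde w)=(P,w)(x+h,a)-(P,w)(x,a)$. The matrices
$\bA(x+h,a)$ and $\bA(x,a)$ involve the same entrance values. So \eqref{pointwise}
holds with
\[
d|{\bf R}|^2\le Cd^{-1}|\nabla P|^2(\delta^{-2}\tilde P^2+\tilde w^2).
\]
By \eqref{energy}, $\int d^{-1}\tilde P^2+d\tilde w^2\le Ch^2\sigma^2$. Let
$\zeta=\min\{x,L\}$ and $I=\int\zeta^2e(\tilde P,\tilde w)<\infty$. Since
$\zeta^2\tilde w\in\cH_2$, \eqref{null} gives
\[
\int\zeta^2\nabla^\perp\tilde w\cdot\nabla\tilde P
=-2\int\zeta\tilde w\,\nabla^\perp\zeta\cdot\nabla\tilde P\le Ch\sigma I^{1/2}.
\]
Applying \eqref{Cacc} to $(\zeta\tilde P,\zeta\tilde w)$ gives
$\int\zeta^2d|{\bf R}|^2\le C\kappa^2(I+h^2\sigma^2)$. For $c_*$ small, it follows
that $I\le Ch^2\sigma^2$, uniformly in $L$. Hence, for every $a$,
\begin{align*}
\int_0^\infty x\tilde P^2\dd x&\le2\|\tilde P\|_{L^2(\Sigma)}\|x\tilde P_a\|_{L^2(\Sigma)}
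\le Ch^2\sigma^2,\\
\int_0^\infty x\tilde w^2\dd x&\le2\|\tilde w\|_{L^2(\Sigma)}\|x\tilde w_a\|_{L^2(\Sigma)}
\le Ch^2\sigma^2/\delta .
\end{align*}
Divide by $h^2$ and use Fatou's lemma. The second equation of the system in
\eqref{sys} gives $|P_a|\le C(d|w_x|+|P_x|)$, and \eqref{line} follows.
\end{proof}

{\bf 3.} Let $(P_1,w_1)$ and $(P_2,w_2)$ be two solutions. Let $(\tilde P,\tilde w)$
be their difference, and put $N=N(\tilde P,\tilde w)<\infty$. Then \eqref{pointwise}
holds with ${\bf R}=(\bA_1-\bA_2)\nabla P_2$. Since
$|\tilde w(0,a)|\le C|\tilde P(0,a)|/d$ by \eqref{Vest},
\[
d|{\bf R}|^2\le C\frac{|\nabla P_2|^2}{d}
\Big(\frac{\tilde P^2+\tilde P(0,a)^2}{d^2}+\tilde w^2\Big).
\]
Also, $\tilde P(0,a)^2\le2\tilde P(x,a)^2+2x\int_0^\infty\tilde P_x^2(x',a)\dd x'$.
Therefore \eqref{Cacc} and \eqref{line} give $\int d|{\bf R}|^2\le C\kappa^2N$.

Put $G=\chi\int_0^1V_P(a,P_2+s\tilde P)\dd s$. Then $\tilde w-G\tilde P\in\cH_2$, and
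\eqref{Vest} gives
$|\nabla G|\le C\kappa\big(1+\delta^{-1}(|\nabla P_1|+|\nabla P_2|)\big)$.
By \eqref{null} and \eqref{Cacc},
\[
\int\nabla^\perp\tilde w\cdot\nabla\tilde P
=\int\tilde P\,\nabla^\perp G\cdot\nabla\tilde P\le C\kappa N .
\]
Integrating \eqref{pointwise}, we obtain $N\le C\kappa N$. For $c_*$ small, $N=0$,
so the solutions coincide. \qed

\section{Asymptotic behavior and regularity}\label{sec-far}

\subsection{Proof of Theorems \ref{Thm2}(a) and \ref{Thm1}(c)}
{\bf 1.} Consider a nondegenerate solution. In this step, admissibility is not
assumed, and $D>0$ is arbitrary. By Lemma \ref{L-max},
$E(x)=\int_x^\infty\!\int_0^1\nabla P\cdot\bA\nabla P$ is finite, and
\begin{equation}\label{supE}
\max_a(P^2+w^2)(x,a)\le CE(x-1)\qquad(x\ge1).
\end{equation}
If $\zeta(x)$ is bounded, Lipschitz and zero near $x=0$, then \eqref{null} gives
$\int\nabla^\perp w\cdot\nabla(\zeta P)=0$. Hence
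\begin{equation}\label{flux}
E(x)=-\int_0^1Pw_a\dd a\qquad\text{for a.e. }x .
\end{equation}
By the Poincar\'e inequality, $E\le-CE'$. So $|P|+|w|\le Ce^{-\mu x}$ for some
$\mu>0$. In particular $p\to p_0$, and therefore
$\mathfrak m^2\le M_\infty^2\le(1-\mathfrak m)^2$. This proves Theorem \ref{Thm2}(a).

{\bf 2.} Now let the data be admissible. By Step 1,
$|\bA-\bA_\infty|\le C(|P|+|w|)\le Ce^{-\mu x}$, where
\[
\bA_\infty=\operatorname{diag}(\alpha_1,\alpha_2),\qquad
\alpha_1=\frac{n_\infty(1-M_\infty^2)}{d},\qquad \alpha_2=\frac1{n_\infty d}.
\]
By \eqref{lambda},
\[
-2\lambda\int_0^1\alpha_1PP_x\dd a
\le\int_0^1\alpha_1(P_x^2+\lambda^2P^2)\dd a
\le\int_0^1\nabla P\cdot\bA_\infty\nabla P\dd a .
\]
So \eqref{flux} yields $2\lambda E\le-(1+Ce^{-\mu x})E'$, and thus
$E(x)\le CE(0)e^{-2\lambda x}$. By Lemma \ref{L-lin}, $E(0)\le C\sigma^2$ and
$|P|+|w|\le C\sigma$. With \eqref{supE}, we get $|P|+|w|\le C\sigma e^{-\lambda x}$.
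The estimate for $g$ follows from \eqref{g}. \qed

\subsection{Proof of Theorem \ref{Thm2}(b)}
All constants here are independent of small $t$. Let $\phi\ge0$ be the minimizer in
\eqref{lambda} with $\phi(1)=1$. Then $\alpha_2\phi'=\lambda^2\int_a^1\alpha_1\phi$,
so $C^{-1}(1-a)\le\phi'\le C$. Put
\[
I_1(x)=\int_0^1\alpha_1P\phi\dd a,\qquad I_2(x)=\int_0^1w\phi'\dd a .
\]
By \eqref{sys}, $I_1'=-I_2+e_1$ and $I_2'=-\lambda^2I_1+e_2$, where
$|e_i|\le Cte^{-\lambda x}\int_0^1|\nabla P|\dd a$. Thus
$\int_0^\infty e^{\lambda x}|e_i|\le Ct^2$. Integrate the equation for
$I_2-\lambda I_1$ from $\infty$, and that for $I_2+\lambda I_1$ from $0$. This gives
\[
e^{\lambda x}(I_2-\lambda I_1)=O(t^2),\qquad
e^{\lambda x}(I_2+\lambda I_1)=2I_2(0)+O(t^2).
\]
Since $I_2(0)\ge\frac t2\int_0^1\vartheta\phi'\ge t/C$, we conclude that
$e^{\lambda x}I_2(x)\ge t/C$ for small $t$. \qed

\subsection{Proof of Theorem \ref{Thm1}(d)}
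We use the Schauder theory for $\operatorname{div}(\bB\nabla\phi-{\bf f})=0$
\cite[Theorem 8.32, Corollary 8.36]{GT}. If $\bB,{\bf f}\in C^\beta$, then an $H^1$
solution is $C^{1,\beta}$ in the interior and up to a flat boundary portion on which
it vanishes. Its local norm is bounded by $C(\sup|\phi|+\|{\bf f}\|_{C^\beta})$.

By Lemma \ref{L-lin}(b), the coefficients \eqref{Bf} are in $C^\beta$ for some
$\beta\le\alpha$, and $\|{\bf f}\|_{C^\beta}\le C\|v_\en\|_{1,\alpha}$. Apply the
Schauder estimate to $P$ in the interior and near $a=0$, and to $\ell$ near $x=0$ and
near $a=1$. Each estimate passes to the other function through \eqref{lin}. Near the
two corners, $V=0$, so $w$ and the off-diagonal entries of $\bA$ vanish on $x=0$.
Extend $P$ evenly and $w$ oddly across $x=0$. The system keeps $C^\beta$
coefficients, and the corners become flat boundary points. Hence
$(P,w)\in C^{1,\beta}(\overline\Sigma)$.

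The coefficients are now in $C^\alpha$. Repeating the argument and using Theorem
\ref{Thm1}(c), we get
$\|(P,w)\|_{1,\alpha,\{x>L\}}\le C\|v_\en\|_{1,\alpha}e^{-\lambda L}$. Finally,
$\nabla Y=(w,n)/\sqrt{1-w^2}\in C^{1,\alpha}$. So the change of variables and its
inverse are $C^{2,\alpha}$, and the assertion follows from \eqref{state}. \qed

\section{Optimality of the threshold}\label{sec-opt}

In this section $B_\en\equiv B_0$ and $\bar M=M_0$. We prescribe $d$ and $\vartheta$,
which determine $S_\en$ and $v_\en$. Put $b=\sqrt{1-M_0^2}$,
$\bA_0=\operatorname{diag}(b^2,1)$ and $\mu_l=(l+\frac12)\pi$. For
$W=\sum_{l\ge0}W_l\cos\mu_la\in C_c^\infty(0,1)$, define
\[
Q^W=\frac1b\sum_{l\ge0}W_l\sin(\mu_la)e^{-\mu_lx/b},\qquad
\Theta^W=\sum_{l\ge0}W_l\cos(\mu_la)e^{-\mu_lx/b}.
\]
This pair solves the linearized problem $\nabla^\perp\Theta^W=\bA_0\nabla Q^W$ with
entrance value $\Theta^W=W$. For $\phi\in\cH_1$,
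\begin{equation}\label{QW}
\int_\Sigma\bA_0\nabla Q^W\cdot\nabla\phi
=\int_\Sigma\nabla^\perp(\chi W)\cdot\nabla\phi=-\int_0^1W'(a)\phi(0,a)\dd a .
\end{equation}

\subsection{Proof of Theorem \ref{Thm2}(c)}
Summing the series gives $Q^W(0,1)=b^{-1}\int_0^1W(a)\sec(\pi a/2)\dd a$. Fix $W$
with $Q^W(0,1)>\frac12$. Let $\vartheta=\delta W$, and let $d=1$ for $a<1-\delta^2$
and $d=\delta$ for $a>1-\delta^2$. Suppose that solutions exist along a sequence
$\delta\to0$.

Since $d=1$ on the support of $\vartheta$, \eqref{Vest} holds for all $|P|\le2c_1$.
So Steps 1 and 2 of the proof of Proposition \ref{P-apriori} apply with $c_1$ in
place of $c_1\delta$. They give
$|P|+|\theta|+\|\nabla P\|_{L^2(\cN)}\le C\delta$. In $\{a<1-\delta^2\}$, it follows
that $n=1+O(\delta)$ and $\bA=\bA_0+O(\delta)$. Stretch this region onto $\Sigma$.
A subsequence of $(P,w)/\delta$ converges weakly in $H^1$ to a bounded pair
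$(Q,\Theta)$ with
\[
\nabla^\perp\Theta=\bA_0\nabla Q,\qquad Q|_{a=0}=0,\qquad \Theta|_{x=0}=W .
\]
On the streamline $a=1-\delta^2$, we have $H(P)\le\delta$, because $q^2>0$ above it.
We also have $\int_0^x\tan\theta\le\delta^2$ there, because the streamline stays below
the wall. In the limit,
\[
Q(x,1)\le\tfrac12,\qquad \int_0^x\Theta(s,1)\dd s\le0 .
\]

Define a Lipschitz function $\Psi$ by $\Psi_x=\Theta-\Theta^W$,
$\Psi_a=b^2(Q-Q^W)$ and $\Psi(0,1)=0$. It solves $b^2\Psi_{xx}+\Psi_{aa}=0$, has zero
normal derivative on $x=0$ and on $a=0$, and is nonpositive on $a=1$. By reflection
and the Phragm\'en--Lindel\"of principle in a strip, $\Psi\le0$.

On the other hand, $W=0$ near $a=1$. So the even extension of $(Q-\frac12)_+$ in $x$
is a subsolution near $(0,1)$ with zero trace on $a=1$. Hence
$\limsup_{a\to1}Q(0,a)\le\frac12$, and $\Psi_a(0,a)<0$ for $a$ near $1$. Then
$\Psi(0,a)>0$ for such $a$, a contradiction. \qed

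\subsection{A model of two thin layers}
To prove nonuniqueness, we place thin slow layers at $a_1=\frac12$ and $a_2=\frac13$.
We seek two flows, marked $+$ and $-$. In suitable units, the layers will carry the
mass fluxes
\[
(m_1^+,m_2^+)=(2,1),\qquad (m_1^-,m_2^-)=(1,2),
\]
but each layer will have the same entrance width in both flows. In the limit
considered below, a layer with flux $m$ at scaled pressure $Q$ has width $mT(Q)$, where
\[
T(Q)=(1-Q/\Pi)^{-1/2}\qquad(Q<\Pi).
\]
The constant $\Pi>0$ is the scaled stagnation pressure.

Let $G_\xi$ be the Green function of $b^2\xi^2-\partial_a^2$ with the conditions
$\phi(0)=\phi'(1)=0$:
\[
G_\xi(a,a')=\frac{\sinh(b\xi a)\cosh(b\xi(1-a'))}{b\xi\cosh b\xi}
=\sum_{l\ge0}\frac{2\sin\mu_la\,\sin\mu_la'}{b^2\xi^2+\mu_l^2}\qquad(a\le a').
\]
Let $\Lambda$ be the Fourier multiplier on $\mathbb R$ with the matrix symbol
$(\xi^2G_\xi(a_i,a_j))_{i,j=1}^2$, and let it annihilate constants. The symbol is
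symmetric and nonnegative, and differs from $\frac{|\xi|}{2b}\mathbb I$ by a bounded
matrix. Functions of $x>0$ are extended evenly throughout.

For a compact interval $I\subset(-\infty,\Pi)$ with $0$ in its interior, let $\tau$
be the nearest point projection onto $I$. Define $\widetilde T$ on $\mathbb R$ by
$\widetilde T(0)=1$ and $\widetilde T'=T'\circ\tau$. The model equations, for even
${\bf Q}\in H^1(\mathbb R)^2$, are
\begin{equation}\label{model}
\mathcal F^\pm({\bf Q}):={\bf Q}+\Lambda\big(m_i^\pm\widetilde T(Q_i)\big)_{i=1,2}
={\bf F}[W]:=\big(Q^W(\cdot,a_i)\big)_{i=1,2}.
\end{equation}
Put $\mathcal W=C_c^\infty((0,1)\setminus\{a_1,a_2\})$ and $(s_1,s_2)=(1,-1)$.

\begin{lemma}\label{L-model}\
\begin{itemize}
\item[(a)] $\|{\bf Q}-\hat{\bf Q}\|_{L^\infty}
\le C(b,\Pi,I)\|\mathcal F^\pm({\bf Q})-\mathcal F^\pm(\hat{\bf Q})\|_{L^2}$
for ${\bf Q},\hat{\bf Q}\in H^1(\mathbb R)^2$.
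\item[(b)] ${\bf F}[\mathcal W]$ is dense in $L^2(0,\infty)^2$.
\item[(c)] There is an even ${\bf k}\in C^\infty(\mathbb R)^2$, equal to $(1,-1)$ for
large $|x|$, such that
\[
k_i(0)=0,\qquad s_ik_i(x)>0\ \ (x\ne0),\qquad s_i(\Lambda{\bf k})_i(0)>0\qquad(i=1,2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $k_i=m_i^\pm(\widetilde T(Q_i)-\widetilde T(\hat Q_i))$ and
${\bf R}={\bf Q}-\hat{\bf Q}+\Lambda{\bf k}$. The ratio $(Q_i-\hat Q_i)/k_i$ lies
between positive constants, and $\Lambda\ge0$. Pairing with ${\bf k}$ gives
$\|{\bf k}\|_{L^2}\le C\|{\bf R}\|_{L^2}$. Then
$\|\Lambda{\bf k}\|_{L^2}\le C\|{\bf R}\|_{L^2}$. So
$\|{\bf k}\|_{H^1}\le C\|{\bf R}\|_{L^2}$, which implies (a).

(b) Let $(\nu_1,\nu_2)$ be orthogonal to ${\bf F}[\mathcal W]$. Let $\Phi\in\cH_1$ solve
\[
\int_\Sigma\bA_0\nabla\Phi\cdot\nabla\phi=\sum_i\int_0^\infty\nu_i\phi(x,a_i)\dd x
\qquad(\phi\in\cH_1).
\]
Taking $\phi=Q^W$ and using \eqref{QW}, we see that $\Phi(0,\cdot)$ is constant on
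each component of $(0,1)\setminus\{a_1,a_2\}$. In each of the three corresponding
strips, the even extension of $\Phi$ solves $b^2\Phi_{xx}+\Phi_{aa}=0$ and has the
Cauchy data of a constant on $x=0$. By analyticity it is constant there. Since
$\Phi\in L^2$, we get $\Phi=0$, and so $\nu_1=\nu_2=0$.

(c) For ${\bf k}\in C_c^\infty(\mathbb R\setminus\{0\})^2$, the series for $G_\xi$ gives
$(\Lambda{\bf k})_i(0)=-\sum_j\int K_{ij}k_j$, where
\[
K_{ij}(x)=b^{-3}\sum_{l\ge0}\mu_l\sin(\mu_la_i)\sin(\mu_la_j)e^{-\mu_l|x|/b}.
\]
For our choice of $a_i$, we have $\sin\mu_1a_i/\sin\mu_0a_i=i$. So, as $x\to\infty$,
\[
K_{ij}(x)=b^{-3}\mu_0\sin(\mu_0a_i)\sin(\mu_0a_j)e^{-\mu_0x/b}
\big(1+3ij\,e^{-\pi x/b}+O(e^{-2\pi x/b})\big).
\]
Fix $X_1$ large, and then $X_2$ much larger. All $K_{ij}$ are positive at these points,
and $K_{21}(X_1)K_{12}(X_2)>K_{11}(X_1)K_{22}(X_2)$. Choose $\varsigma$ with
\[
\frac{K_{11}(X_1)}{K_{12}(X_2)}<\varsigma<\frac{K_{21}(X_1)}{K_{22}(X_2)} .
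\]
Let $\beta_j\ge0$ be smooth and even, with integral $1$, and supported close to
$\pm X_j$. Then $(\beta_1,-\varsigma\beta_2)$ satisfies the last inequality in (c).
Add a large multiple of it to any function with the other required properties.
\end{proof}

\begin{lemma}\label{L-family}
There are $\Pi$, $I$, $r_*>0$ and a continuous map $z\mapsto W_z$, from the disc
$\{|z|\le r_*\}\subset\mathbb R^2$ into a finite-dimensional subspace of $\mathcal W$,
with the following property. If $\mathcal F^\pm({\bf Q}^\pm)={\bf F}[W_z]$, then all
$Q_i^\pm$ take values in a compact subset of the interior of $I$, and
\begin{equation}\label{hz}
|z-{\bf h}^++{\bf h}^-|<r_*,\qquad\text{where }h_i^\pm=m_i^\pm T(Q_i^\pm(0)).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} With ${\bf k}$ from Lemma \ref{L-model}(c), put
\[
{\bf k}_z={\bf k}+\chi(|x|)z,\qquad y_i=s_i({\bf k}_z)_i,\qquad
\varphi_i=s_i(\Lambda{\bf k}_z)_i .
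\]
Choose $x_*>0$ and then $r_*>0$ so that, uniformly for $|z|\le r_*$, $\varphi_i$ has a
positive lower bound on $\{|x|\le2x_*\}$ and $y_i$ has one on $\{|x|\ge x_*\}$.
Consider the algebraic equation
\begin{equation}\label{alg}
\frac{4}{(t+y_i)^2}-\frac1{t^2}=\frac{\varphi_i}{\Pi}.
\end{equation}
For large $\Pi$, the implicit function theorem provides two roots, each a smooth
function of $(y_i,\varphi_i)$. On $\{|x|\le2x_*\}$, there is a root with $t/\sqrt\Pi$
close to $\sqrt{3/\varphi_i}$. On $\{|x|\ge x_*\}$, there is a root
$t=y_i+O(|\varphi_i|/\Pi)$, since the left side vanishes at $t=y_i$ with derivative
$y_i^{-3}$. Fix such a $\Pi$.

For small $\eta>0$, let $t_i(x)$ be the first root for $|x|\le x_*$ and the second for
$|x|\ge x_*+\eta^2$. In between, take their convex combination with a weight affine
in $|x|$. Then $t_i-1\in H^1$. Moreover, $t_i$ and $t_i+y_i$ lie in a compact subset
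of $(0,\infty)$ that is independent of $\eta$ and $z$.

{\bf 2.} Define $\hat{\bf Q}_z^\pm\in H^1(\mathbb R)^2$ by
\[
m_i^\pm T(\hat Q_{z,i}^\pm)=
\begin{cases}t_i&\text{if }m_i^\pm=1,\\ t_i+y_i&\text{if }m_i^\pm=2.\end{cases}
\]
These functions depend continuously on $z$ in $H^1$. Their values lie in a compact
subset of $(-\infty,\Pi)$, containing $0$ and independent of $\eta$ and $z$. Choose
$I$ with this set in its interior. By construction,
\begin{equation}\label{diffk}
m_i^+T(\hat Q_{z,i}^+)-m_i^-T(\hat Q_{z,i}^-)=({\bf k}_z)_i,\qquad {\bf k}_z(0)=z .
\end{equation}
Since $T^{-1}(t)=\Pi(1-t^{-2})$, equation \eqref{alg} says that
$\hat{\bf Q}_z^+-\hat{\bf Q}_z^-+\Lambda{\bf k}_z=0$. This holds outside a set of
measure $2\eta^2$, on which the left side is bounded. Hence
\[
\|\mathcal F^+(\hat{\bf Q}_z^+)-\mathcal F^-(\hat{\bf Q}_z^-)\|_{L^2}\le C\eta .
\]

{\bf 3.} The set $\{\mathcal F^+(\hat{\bf Q}_z^+):|z|\le r_*\}$ is compact in $L^2$.
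By Lemma \ref{L-model}(b), orthogonal projection onto a large finite-dimensional
subspace of ${\bf F}[\mathcal W]$ gives a continuous map $W_z$ with
$\|{\bf F}[W_z]-\mathcal F^+(\hat{\bf Q}_z^+)\|_{L^2}\le\eta$. By Lemma
\ref{L-model}(a), any solutions ${\bf Q}^\pm$ satisfy
$|{\bf Q}^\pm-\hat{\bf Q}_z^\pm|\le C\eta$, with $C$ independent of $\eta$. In view of
\eqref{diffk}, it remains to fix $\eta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}(d)}
Fix the objects of Lemma \ref{L-family}, and put $\eps=\delta/(2\Pi)$. Constants below
are independent of small $\eps$.

{\bf 1.} Choose $\zeta_\eps\in C_c^\infty(0,1)$ with $0\le\zeta_\eps\le1$ and
$\zeta_\eps=1$ on $[\eps,1-\eps]$. For ${\bf h}=(h_1,h_2)$ and $|z|\le r_*$, consider
the smooth data
\begin{equation}\label{data}
d(a)=1-(1-2\eps\Pi)\sum_{i=1}^2\zeta_\eps\Big(\frac{a-a_i}{\eps h_i}\Big),\qquad
\vartheta=\eps W_z .
\end{equation}
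We call $\{0<(a-a_i)/(\eps h_i)<1\}$ the $i$th \emph{layer}, and
$\{\eps<(a-a_i)/(\eps h_i)<1-\eps\}$ its \emph{core}. The $h_i$ will lie between fixed
positive constants. So $W_z$ vanishes in a fixed neighborhood of the layers, and
$\sigma\le C\eps=C_*\delta$.

Let $\mathcal K=\{(P,\ell)\in X:|P|\le\sqrt\eps\}$. Given a sign $\pm$, a point $z$
and $Z=(P,\ell)\in\mathcal K$, put $Q=P/\eps$ and
\[
h_i^\pm=m_i^\pm T\big(\tau Q(0,a_i)\big).
\]
Take the data \eqref{data} with ${\bf h}={\bf h}^\pm$, and put $w=\ell+\chi V(a,P)$.
Form the coefficients \eqref{Bf} with two modifications in $\bA$, applied to the
entrance values too. First, $P$ is replaced by $\eps\tau Q$ in the layers. Second, $w$
is truncated to $[-\sqrt\eps,\sqrt\eps]$.

In the layers, $-C\eps\le H(\eps\tau Q)\le2\eps\max I$ and $d\ge2\eps\Pi$. So $d-H$
is comparable to $d$ everywhere. By \eqref{explicit}, the modified matrix satisfies
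\eqref{Aest} and
\begin{equation}\label{Alayer}
\begin{aligned}
&\bA=\bA_0+O(\sqrt\eps)&&\text{outside the layers},\\
&|\bA_{12}|\le C\sqrt\eps/d&&\text{in the layers},\\
&\eps\bA_{11}=\frac{T'(\tau Q(x,a))}{T(\tau Q(0,a))}+O(\eps)&&\text{in the cores}.
\end{aligned}
\end{equation}
For the last formula, use $d-H=2\eps\Pi\,T(\tau Q)^{-2}(1+O(\eps))$ and
$T'=T^3/(2\Pi)$.

Let $\mathcal T^\pm(Z,z)$ solve \eqref{lin} with these coefficients. Since
$|{\bf f}|\le C\eps$, Lemma \ref{L-lin}(a) bounds its first component by $C\eps$. So
it belongs to $\mathcal K$. Let ${\rm pr}$ be the nearest point projection onto the
disc $\{|z|\le r_*\}$. For fixed $\eps$, the map
\[
(Z^+,Z^-,z)\mapsto
\big(\mathcal T^+(Z^+,z),\ \mathcal T^-(Z^-,z),\ {\rm pr}(z-{\bf h}^++{\bf h}^-)\big)
\]
is continuous with precompact image, by Lemma \ref{L-lin}. Schauder's theorem gives
a fixed point $(Z_\eps^+,Z_\eps^-,z_\eps)$.

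{\bf 2.} Take any sequence $\eps\to0$. We treat the two signs alike and drop them from
the notation. By Lemma \ref{L-lin}(a), the functions $Q_\eps=P_\eps/\eps$ satisfy
\begin{equation}\label{Qbound}
\int_\Sigma d^{-1}|\nabla Q_\eps|^2\le C,\qquad |Q_\eps|\le C(1+x)^{-1/2},
\end{equation}
and are equicontinuous in fixed closed half-strips around $a=a_1$ and $a=a_2$. Along
a subsequence, $z_\eps\to z$, and $Q_\eps\to Q$ weakly in $\cH_1$ and uniformly in these
half-strips. Put $Q_i=Q(\cdot,a_i)$. The average of $Q_\eps$ across the $i$th core
converges uniformly to $Q_i$. Its derivative is bounded in $L^2(0,\infty)$ by
\eqref{Qbound}. Hence $Q_i\in H^1(0,\infty)$, and these derivatives converge weakly
to $Q_i'$.

Let $\phi\in\cH_1$ be Lipschitz, with bounded support, and independent of $a$ near
$a_1$ and $a_2$. Divide \eqref{weak} by $\eps$ and pass to the limit. We have
$\bB-\bA\to0$ and ${\bf f}/\eps\to\nabla^\perp(\chi W_z)$ uniformly. The parts of the
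layers outside the cores have width $O(\eps^2)$. By \eqref{Qbound} and the
Cauchy--Schwarz inequality, they contribute $O(\sqrt\eps)$. So does the term
$\bA_{12}\partial_aQ_\eps\phi_x$ in the cores, by \eqref{Alayer}. Finally,
$\eps h_i\bA_{11}\to m_i\widetilde T'(Q_i)$ uniformly in the $i$th core. With
\eqref{QW}, we obtain
\[
\int_\Sigma\bA_0\nabla(Q-Q^{W_z})\cdot\nabla\phi
+\sum_im_i\int_0^\infty\big(\widetilde T(Q_i)\big)'\phi_x(x,a_i)\dd x=0 .
\]
Every smooth $\phi\in\cH_1$ with bounded support is an $H^1$ limit of such test
functions with the same traces on $a=a_i$. So the identity holds for it as well.
Extend evenly in $x$ and take the Fourier transform. This gives
\[
(Q-Q^{W_z})^\wedge(\xi,a)
=-\sum_j\xi^2G_\xi(a,a_j)\,m_j\big(\widetilde T(Q_j)-1\big)^\wedge(\xi).
\]
Setting $a=a_i$, we find that $(Q_1,Q_2)$ solves \eqref{model} with $W=W_z$.

{\bf 3.} The sequence in Step 2 was arbitrary. So Lemma \ref{L-family} and the uniform
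convergence imply that, for all small $\eps$, $Q_\eps^\pm\in I$ throughout the layers
and $|z_\eps-{\bf h}^++{\bf h}^-|<r_*$. Thus $\tau$ and ${\rm pr}$ act as the identity.
The fixed point equation for $z_\eps$ gives ${\bf h}^+={\bf h}^-$. Hence the data
\eqref{data} are the same for both signs.

Each pair $(P^\pm,w^\pm)$ solves \eqref{sys} with its modified matrix. By Lemma
\ref{L-max}, $|w^\pm|\le\max_a|w^\pm(0,a)|\le C\eps$. So the truncation of $w$ is also
inactive, and both pairs solve \eqref{sys} itself. We have $n=1+O(\eps)$ outside the
layers, and $n$ is bounded in them. So $|g^\pm|\le C\eps$ by \eqref{g}.

By Lemma \ref{L-equiv}, we obtain two nondegenerate solutions of Problem \ref{Prob}
with the same smooth data. They are classical by Theorem \ref{Thm1}(d). They are
distinct, because $h_1^+=h_1^-$ means
\[
2\,T\big(Q_\eps^+(0,a_1)\big)=T\big(Q_\eps^-(0,a_1)\big),
\]
so their pressures differ at the point $(0,a_1)$. \qed

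\end{document}
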